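\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\codim}{codim}

\title{On the D-module generated by a power, and Belyi functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $-\alpha$ be a root of the Bernstein--Sato polynomial of $f$. We show that $f^{-\alpha}$ and $f^{1-\alpha}$ can generate the same $D$-module when $f$ is a reduced free hyperplane arrangement, and also when $f$ is the general isolated singularity with a given tangent cone. In the families we construct, this happens exactly when an explicit rational function is a Belyi function with prescribed ramification.
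\end{abstract}

\maketitle

\section{Introduction}

The Bernstein--Sato polynomial $b_f$ bounds the growth of the $\cD$-modules generated by the powers of $f$: the inclusion $\cD f^{1-\alpha}\subseteq \cD f^{-\alpha}$ can be strict only if $b_f(-\alpha)=0$. Budur and Walther asked whether every root gives a strict inclusion, see \cite{Sa1}. The answer is yes for quasi-homogeneous isolated singularities \cite{BS}, \cite{Sa1}. Saito found an isolated singularity, not quasi-homogeneous, for which it is no \cite{Sa1}. The length of $\cD f^{-\alpha}$ at an isolated singularity was later expressed through the pole order filtration and the Brieskorn lattice \cite{Bi}, \cite{Sa2}, following \cite{MO}.

One could still hope for a positive answer for homogeneous polynomials, for hyperplane arrangements, or for sufficiently general isolated singularities. This note settles these three cases in the negative, by computing the length exactly in families where it turns out to be governed by Belyi functions.

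We obtain the following.
\begin{itemize}
\item The length of $\cD F^{-n/d}$, for $F$ in a class of arrangements of degree $d$ in $\C^n$ and for the general isolated singularities having them as tangent cones (Theorem \ref{thm: length}). The number $-n/d$ is a root throughout (Theorem \ref{thm: root}).

\item A negative answer to the question of Budur and Walther for a reduced supersolvable arrangement of $16$ hyperplanes in $\C^4$, and for the general surface singularity with a given tangent cone of degree $9$ (Corollary \ref{cor: examples}).

\item Reduced indecomposable arrangements whose Milnor fibre has an exact volume form (Corollary \ref{cor: arrangements}). So the $n/d$-conjecture, proved in \cite{DY} and \cite{Wu}, cannot be deduced from Walther's cohomological criterion \cite{Wa}, even in the reduced case.

\item Families of free arrangements with constant intersection lattice in which the length drops at finitely many points of moduli. Every algebraic number is a coordinate of such a point (Corollary \ref{cor: Belyi}).

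\item Isolated singularities for which the formula for the length of $\cD\frac1f$ conjectured in \cite{BS} holds precisely at these points (Corollary \ref{cor: one}).
\end{itemize}

We do not determine which roots give a strict inclusion for an arbitrary $f$. Our examples show that, even for free arrangements, the intersection lattice is not enough to do so.

Here is the mechanism. As in the approach of \cite{Bi} to Vilonen's theorem \cite{Vi}, the module $\cD f^{-\alpha}$ is controlled by the de Rham class of $f^{-\alpha}dV$, where $dV$ is the volume form. For our arrangements this class reduces to that of a multivalued one-form $\varpi$ on $\mathbb{P}^1$, which is holomorphic at a marked point. The form $\varpi$ is exact if and only if a certain rational function ramifies only at its zeros, its poles and the marked point. The polynomial $b_f$, on the other hand, also sees the integrals of $\varpi$ along paths ending at the marked point, and these do not all vanish.

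Some of the ingredients are borrowed. The use of residue forms to produce roots goes back to Malgrange, Varchenko and Loeser \cite{Lo}. Esterov \cite{Es} studies the ramification of a primitive of a residue form in order to rule out exactness. Our arrangements are parallel connections, whose complements are known to be products \cite{EF}. The smallest one, which is not reduced, occurs for another purpose in Veys's appendix to \cite{BSY}. The passage to integral powers by a Thom--Sebastiani sum follows \cite{LY}.

\section{A criterion for simplicity}

\subsection{Setup and conventions}\label{setup}

Fix an integer $q\geq2$ and put $\alpha=1/q$. Our $\cD$-modules are analytic unless stated otherwise. For a nonzero holomorphic function $h$, put
$$\cM_h=\cO[1/h]h^{-\alpha},\qquad \cL_h=\cD h^{1-\alpha}.$$
Since the roots of $b_h$ are negative \cite{Ka}, we have $\cL_h=\cD h^{K-\alpha}$ for all $K\geq1$. A nonzero coherent submodule of $\cM_h$ agrees with $\cM_h$ off $\{h=0\}$, so it locally contains some $h^{K-\alpha}$. Thus at every point $\cL_h$ is the smallest nonzero submodule of $\cM_h$, and $\cD h^{-\alpha}$ is simple if and only if it equals $\cD h^{1-\alpha}$. The same holds for algebraic $\cD$-modules. Where $h$ is a unit or a coordinate, $\cL_h=\cM_h$.

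Let $r\geq2$ and let $t_1,\dots,t_r$ be distinct complex numbers. On $\C^n$, with coordinates $x,y,z_1,\dots,z_{n-2}$, put $\ell_0=x$ and $\ell_i=y-t_ix$. Choose integers $c_i\geq1$ and $m_j\geq2$, and forms $\lambda_j\in\{\ell_0,\dots,\ell_r\}$. We consider the arrangement
$$f=\prod_{i=0}^r\ell_i^{c_i}\ \prod_{j=1}^{n-2}\bigl(z_j^{m_j}-\lambda_j^{m_j}\bigr).$$
We write $d$ for its degree, $o$ for the origin and $\fm$ for the ideal of $o$.

A \emph{flat} is the intersection of a nonempty set of hyperplanes of $f$. For a flat $W$, let $f_W$ be the product of the linear factors of $f$ that vanish on $W$, and put
$$d_W=\deg f_W,\qquad a_W=\codim W-\alpha d_W.$$
The flat is \emph{dense} if the arrangement $f_W$ is indecomposable. For any flat $W$, the choice of an indecomposable factor of $f_W$ gives a dense flat $W'\supseteq W$, which we call a \emph{factor} of $W$. There are then two groups $v',v''$ of linear coordinates with
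$$W'=\{v'=0\},\qquad W=\{v'=v''=0\},\qquad f_W=f_{W'}(v')f''(v'').$$
Every dense flat containing $W$ is cut out by linear forms in $v'$ alone or in $v''$ alone.

For $0\leq i\leq r$, let $W_i$ be the dense flat on which $\ell_i$ and all the $z_j$ with $\lambda_j=\ell_i$ vanish. Write $d_i=d_{W_i}$ and $a_i=a_{W_i}$, and let $I$ be the ideal of $W_0$. We assume:
\begin{enumerate}
\item[(H1)] $a_0=r-1$ and $a_1+\dots+a_r=0$.
\item[(H2)] $W_0$ is the only nonzero dense flat $W$ with $a_W\in\Z$.
\end{enumerate}
Examples are given in Section \ref{section: cor}. Since $n-\alpha d=a_0+\dots+a_r-(r-1)$, we have $\alpha=n/d$. The condition which will decide the length is
\begin{equation}\tag{B}
\sum_{i=1}^ra_it_i^k=0\qquad\text{for }1\leq k\leq r-2.
\end{equation}

Call a polynomial $g\in\fm^{d+1}$ \emph{transversal} if its part of degree $d+1$ restricts, on each nonzero flat, to a form with an isolated critical point. A general $g$ is transversal. We let $F=f-g$, where $g$ is either zero or transversal.

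\subsection{Construction}

We begin with a standard constraint on modules supported on a subspace.

\begin{lmm}\label{lmm: Euler}
Let $v_1,\dots,v_k$ be part of a coordinate system, let $b_1,\dots,b_k$ be positive integers and put $L=\sum b_i\partial_{v_i}v_i$. Let $m$ be a section of a $\cD$-module, killed by a power of the ideal $(v_1,\dots,v_k)$. If $Lm=em$ with $e\notin\Z_{\leq0}$, then $m=0$.
\end{lmm}

\begin{proof}
It suffices to show, by induction on the power of the ideal, that any section killed by such a power is killed by a nonzero polynomial in $L$ with roots in $\Z_{\leq0}$. Let $p$ be such a polynomial killing all the $v_im$, and put $m'=\prod_jp(L+b_j)m$. Since $v_ip(L+b_i)=p(L)v_i$, all the $v_im'$ vanish. Hence $Lm'=0$.
\end{proof}

If $m$ is homogeneous of degree $e'$ for the weights $b_i$, its eigenvalue is $e'+\sum b_i$. The next two lemmas use this to produce sections of $\cL_F$.

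\begin{lmm}\label{lmm: cone}
Let $K\geq0$ and let $Q\in I^{Kd_0+2-r}$ be a homogeneous polynomial of degree greater than $Kd$. Then $Qf^{-K-\alpha}\in\cL_f$.
\end{lmm}

Here $I^e$ is the unit ideal if $e\leq0$.

\begin{proof}
Let $\cQ$ be the image of $I^{Kd_0+2-r}\cO f^{-K-\alpha}$ in $\cM_f/\cL_f$. It is a coherent $\cO$-module supported in $\{f=0\}$. Suppose that its support contains a point $P\neq o$. Choose $P$ so that the smallest flat $W$ through it has maximal dimension. Then near $P$ the support lies in $W$, and $f$ is a unit times $f_W$.

Let $W'$ be a factor of $W$. The stalk $\cQ_P$ is generated by classes of sections $\mu f_W^{-K-\alpha}$, with $\mu$ homogeneous in $v'$. Give weight one to the coordinates $v'$. The eigenvalue of such a generator is
$$\deg_{v'}\mu-Kd_{W'}+a_{W'}.$$
If $W'\neq W_0$, this is not an integer, by (H2). If $W'=W_0$, it is at least $2-r+a_0=1$. So $\cQ_P=0$ by Lemma \ref{lmm: Euler}, a contradiction.

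The class of $Qf^{-K-\alpha}$ is therefore supported at $o$. When all the coordinates have weight one, its eigenvalue is $\deg Q-Kd>0$. Hence it vanishes.
\end{proof}

For transversal $g$ and $e\in\Z$, let $\fa_e$ be the sum of the ideals $g^iI^j$ with $i,j\geq0$ and $id_0+j\geq e$. Note that $f$, $g$ and $F$ belong to $\fa_{d_0}$.

\begin{lmm}\label{lmm: isolated}
Let $g$ be transversal. Then $F$ has an isolated singularity at $o$. Moreover, for $K\geq0$ and every polynomial $Q\in\fm^{Kd+1}\cap\fa_{(K-1)d_0+2-r}$, we have $QF^{-K-\alpha}\in\cL_{F,o}$.
\end{lmm}

\begin{proof}
Let $\pi$ be the blow-up of $o$, with exceptional divisor $E$. In a standard chart with $E=\{u=0\}$, write
$$f\circ\pi=u^d\tilde f,\qquad g\circ\pi=u^{d+1}\tilde g,\qquad F\circ\pi=u^dG,\qquad G=\tilde f-u\tilde g.$$
Let $P\in E$. If $\tilde f(P)\neq0$ or $\tilde g(P)\neq0$, then $G$ is a unit or a coordinate at $P$. Otherwise, let $W$ be the smallest flat containing the line $P$, and let $W'$ be a factor of $W$. We keep the names $v',v''$ for the quotients of these linear forms by $u$. Then $\tilde f=\varepsilon f_W(v',v'')$ with $\varepsilon$ a unit. Put $\zeta=\tilde g/\varepsilon$. By transversality, $u,\zeta,v',v''$ are part of a coordinate system at $P$, and
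\begin{equation}\label{eq: local}
G=\varepsilon\,\bigl(f_W(v',v'')-u\zeta\bigr).
\end{equation}
So near $E$ the singular locus of $\{G=0\}$ lies in $E\cap\{\tilde f=\tilde g=0\}$. This gives the first assertion.

Since $\alpha d=n$, the rule $G^{-\alpha}=u^n(F\circ\pi)^{-\alpha}$ embeds $\cM_G$ in $\cM_{F\circ\pi}$. By minimality, $\cL_G=\cL_{F\circ\pi}$. Put $e=(K-1)d_0+2-r$. Let $\tilde I$ be the ideal of the strict transform of $W_0$, and let $\tilde\fa$ be the sum of the ideals $\tilde g^i\tilde I^j$ with $id_0+j\geq e$. We claim that
\begin{equation}\label{eq: upstairs}
\tilde\fa\, G^{-K-\alpha}\subseteq\cL_G\qquad\text{along }E.
\end{equation}

The left-hand side does not depend on the chart. Its image $\cQ$ in $\cM_G/\cL_G$ is supported in the singular locus of $\{G=0\}$. Suppose that the support meets $E$, and choose $P$ in the intersection with $\dim W$ maximal. Near $P$, the support then lies in $\{\zeta=v'=0\}$. Give weight one to the $v'$ and weight $d_{W'}$ to $\zeta$. By \eqref{eq: local}, $\cQ_P$ is generated by classes of sections $\mu\zeta^i(f_W-u\zeta)^{-K-\alpha}$, with $\mu$ a polynomial in $v',v''$ which is homogeneous in $v'$. The eigenvalue of such a generator is
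$$\deg_{v'}\mu+(i+1-K)d_{W'}+a_{W'}.$$
It is not an integer if $W'\neq W_0$, and it is at least $e+(1-K)d_0+a_0=1$ if $W'=W_0$. Lemma \ref{lmm: Euler} gives $\cQ_P=0$, which proves \eqref{eq: upstairs}.

Now let $m=QF^{-K-\alpha}$ and $dV=dx\wedge dy\wedge dz_1\wedge\dots\wedge dz_{n-2}$. The form $\pi^*(m\,dV)$ is the product of a local volume form with
$$u^{-Kd-1}(Q\circ\pi)\,G^{-K-\alpha}.$$
The function $Q\circ\pi$ lies in $\tilde\fa$ and is divisible by $u^{Kd+1}$. At each point of $E$, the ideal $\tilde\fa$ is generated by polynomials in coordinates other than $u$, so the quotient lies in $\tilde\fa$ as well. By \eqref{eq: upstairs}, $\pi^*(m\,dV)$ is a section of $\Omega^n\otimes\cL_{F\circ\pi}$ along $E$.

It remains to descend to $\C^n$. By faithful flatness, we may work with algebraic right $\cD$-modules over a Zariski neighbourhood of $o$. The form $\pi^*(m\,dV)$ defines a section of the source of the natural map
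$$\mathcal H^0\pi_+(\Omega^n\otimes\cL_{F\circ\pi})\longrightarrow\mathcal H^0\pi_+(\Omega^n\otimes\cM_{F\circ\pi})=\Omega^n\otimes\cM_F,$$
and this section maps to $m\,dV$. The module $\cL_{F\circ\pi}$ is the minimal extension of a regular connection with finite monodromy. So the source is semisimple, by the decomposition theorem \cite[6.2.5]{BBD}. Its image therefore lies in the socle of the target, which is $\Omega^n\otimes\cL_F$.
\end{proof}

We now separate the variables. Put $w_j=z_j/\lambda_j$ and
$$H=\prod_{i=1}^r\ell_i^{a_i},\qquad \varpi=\frac{x^{r-2}H}{\ell_1\cdots\ell_r}\,(y\,dx-x\,dy),\qquad \sigma=\bigwedge_{j}(w_j^{m_j}-1)^{-\alpha}dw_j.$$
By (H1), $H$ is a multivalued function and $\varpi$ a multivalued one-form on $\mathbb{P}^1$. For every nonzero linear form $\ell$ in $x$ and $y$, we have
\begin{equation}\label{eq: product}
f^{-\alpha}dV=\prod_{i=0}^r\ell_i^{a_i-1}\,dx\wedge dy\wedge\sigma=\varpi\wedge\frac{d\ell}{\ell}\wedge\sigma.
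\end{equation}

In the $w_j$-plane, take the Pochhammer contour around the path from $1$ to $e^{2\pi i/m_j}$ formed by two radii of the unit disc. Along it, $\log(w_j^{m_j}-1)$ is single-valued. The integral of $(w_j^{m_j}-1)^{-\alpha}dw_j$ over it is, up to a root of unity,
$$(1-e^{-2\pi i\alpha})^2\,(e^{2\pi i/m_j}-1)\int_0^1(1-w^{m_j})^{-\alpha}dw.$$
So the product $\Pi$ of these contours satisfies $\int_\Pi\sigma\neq0$.

\begin{lmm}\label{lmm: exact}
The following are equivalent.
\begin{enumerate}
\item Condition {\rm(B)} holds.
\item We have $dH=c\,\varpi$ for a nonzero constant $c$.
\item We have $\int_\gamma\varpi=0$ for every loop $\gamma$ in $\mathbb{P}^1\setminus\{\ell_1\cdots\ell_r=0\}$ along which $H$ is single-valued.
\end{enumerate}
\end{lmm}

\begin{proof}
Since $\sum_{i\geq1}a_i=0$, we can write $\sum_{i\geq1}a_i/\ell_i=-xR/(\ell_1\cdots\ell_r)$ with $R$ a nonzero form of degree $r-2$. Then $dH=x^{2-r}R\,\varpi$. At $y=1$ we have $\sum_ia_i/\ell_i=\sum_k(\sum_ia_it_i^k)x^k$. So (B) says that $R$ is divisible by $x^{r-2}$, and (1) is equivalent to (2).

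Clearly (2) implies (3). Assume (3). Then $\varpi$ has a meromorphic primitive on the compact Riemann surface of $H$. Projecting onto an eigenspace of the covering group, we find a rational function $\psi$ on $\mathbb{P}^1$ with $\varpi=d(\psi H)$. For $i\geq1$, the number $a_i$ is not an integer, by (H2). So at $\ell_i=0$ the order of $d(\psi H)$ is $\operatorname{ord}\psi+a_i-1$, while that of $\varpi$ is $a_i-1$. Hence $\psi$ has no pole there. At the other points, $\varpi$ is holomorphic and $H$ is a unit, so $\psi$ has no pole either. Thus $\psi$ is constant, which gives (2).
\end{proof}

We can now prove the two main results.

\begin{thm}\label{thm: length}
Under the hypotheses \ref{setup}, let $F=f-g$ with $g$ zero or transversal. If {\rm(B)} holds, then $\cD_oF^{-\alpha}$ is simple and equals $\cD_oF^{1-\alpha}$. Otherwise it has length two, and $\cD_oF^{-\alpha}/\cD_oF^{1-\alpha}$ is the simple module $\delta_o$ supported at $o$.
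\end{thm}

\begin{proof}
Lemmas \ref{lmm: cone} and \ref{lmm: isolated} with $K=0$ give $\fm F^{-\alpha}\subseteq\cL_{F,o}$. So $\cD_oF^{-\alpha}/\cL_{F,o}$ is a quotient of $\delta_o$. We have to show that $F^{-\alpha}\in\cL_{F,o}$ if and only if (B) holds.

Suppose that (B) fails. By Lemma \ref{lmm: exact}, there is a loop $\gamma$ along which $H$ is single-valued and such that $\int_\gamma\varpi\neq0$. We may assume that it avoids $xy=0$. In the coordinates $(x/y,\,y,\,w)$, consider the cycle $T=\gamma\times\{|y|=\epsilon\}\times\Pi$, with $\epsilon$ small. The function $g/f$ is holomorphic in $y$ and vanishes at $y=0$. So $F^{-\alpha}$ is single-valued on $T$, and \eqref{eq: product} with $\ell=y$ gives
\begin{equation}\label{eq: period}
\int_T\phi\,F^{-\alpha}dV=2\pi i\,\phi(o)\int_\gamma\varpi\int_\Pi\sigma
\end{equation}
for every $\phi\in\cO_o$. If $m=PF^{1-\alpha}$ with $P\in\cD_o$, then $m\,dV$ differs by an exact form from $P^*(1)F\cdot F^{-\alpha}dV$, where $P^*$ is the adjoint. Its integral over $T$ is zero by \eqref{eq: period}. The integral of $F^{-\alpha}dV$ is not zero, so $F^{-\alpha}\notin\cL_{F,o}$.

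Suppose that (B) holds, so that $dH=c\,\varpi$. In the coordinates $(x,y,w)$, define the vector field
$$\xi=c^{-1}x^{2-r}\ell_2\cdots\ell_r\,(\partial_x+t_1\partial_y).$$
The contraction of $f^{-\alpha}dV$ with $\xi$ is $c^{-1}H\frac{d\ell_1}{\ell_1}\wedge\sigma$. By \eqref{eq: product}, its differential is $f^{-\alpha}dV$. Writing $\xi=\sum\xi_k\partial_k$ in the linear coordinates $(x,y,z)$, we obtain
\begin{equation}\label{eq: divergence}
f^{-\alpha}=\sum_k\partial_k(\xi_kf^{-\alpha}).
\end{equation}
Each $\xi_k$ is a constant multiple of $x^{2-r}\ell_2\cdots\ell_r$ or of $x^{2-r}\ell_2\cdots\ell_r\,z_j/\lambda_j$. It is thus homogeneous of degree one, and of order at least $2-r$ along $W_0$. So for all large $K$,
\begin{equation}\label{eq: orders}
f^K\xi_k\ \text{ is a homogeneous polynomial of degree $Kd+1$ lying in }\ I^{Kd_0+2-r}.
\end{equation}
If $g=0$, Lemma \ref{lmm: cone} and \eqref{eq: divergence} give $f^{-\alpha}\in\cL_f$.

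Let $g$ be transversal, and fix $K$ such that \eqref{eq: orders} holds for $K-1$ and $K$. Apply the Leibniz rule to $(f/F)^{K+\alpha}\xi_kf^{-\alpha}$ and use \eqref{eq: divergence}. We get
$$F^{-\alpha}=\sum_k\partial_k\bigl(f^K\xi_k\,F^{-K-\alpha}\bigr)+(F^K-f^K)F^{-K-\alpha}-(K+\alpha)\bigl(f^K\xi(g)-gf^{K-1}\xi(f)\bigr)F^{-K-1-\alpha}.$$
We check that Lemma \ref{lmm: isolated} applies to every term. For $f^K\xi_k$, this is \eqref{eq: orders}. The polynomial $F^K-f^K$ lies in $\fm^{Kd+1}\cap\fa_{Kd_0}$. For the last term we need membership in $\fm^{(K+1)d+1}\cap\fa_{Kd_0+2-r}$. The order at $o$ is right, because $\xi$ preserves degrees. Moreover $\partial_kf\in I^{d_0-1}$, so \eqref{eq: orders} gives
$$f^K\xi(g)\in I^{Kd_0+2-r},\qquad gf^{K-1}\xi(f)\in g\,I^{Kd_0+1-r}.$$
Both ideals are contained in $\fa_{Kd_0+2-r}$. Hence $F^{-\alpha}\in\cL_{F,o}$.
\end{proof}

\begin{thm}\label{thm: root}
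Under the hypotheses \ref{setup}, $-\alpha$ is a root of $b_f$. For every $M>d$ and a general polynomial $g\in\fm^{d+1}$ of degree at most $M$, it is also a root of the local Bernstein--Sato polynomial of $F=f-g$ at $o$.
\end{thm}

\begin{proof}
If (B) fails, this follows from Theorem \ref{thm: length}. So assume (B). Write the points with $y\neq0$ as $y\theta$, with $\theta$ in the affine hyperplane $\{y=1\}$, and let $d\theta$ be the volume form of this hyperplane. Choose $i$ with $t_i\neq0$. In the $x$-line, let $\gamma_0$ be a piecewise linear path from $0$ to $0$ which otherwise avoids the zeros of $\ell_0\cdots\ell_r$, and which winds once around $1/t_i$ and around no other $1/t_k$. In the coordinates $(x,w)$, the product $\gamma_0\times\Pi$ defines a compact chain $\Sigma$ in $\{y=1\}$. The function $f$ vanishes on $\Sigma$ exactly along the boundary. On the interior, $\log f$ has a continuous determination with bounded imaginary part. Since $dH=c\,\varpi$, we have
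$$A:=\int_\Sigma f(\theta)^{-\alpha}d\theta=\pm c^{-1}(e^{2\pi ia_i}-1)H(0,1)\int_\Pi\sigma\neq0.$$
Near the boundary, $f^sd\theta$ has the size of $|x|^{r-2+d_0(\operatorname{Re}s+\alpha)}|dx|\,|dw|$. So it is absolutely integrable on a half-plane containing $s=-\alpha$ in its interior.

Consider $f$ first. On the chain $\{y\theta\mid y\geq0,\ \theta\in\Sigma\}$ we have
$$J(s):=\int f^se^{-y}dV=\pm\,\Gamma(ds+n)\int_\Sigma f(\theta)^sd\theta,$$
which has a pole at $-\alpha$. Write $b_f(s)f^s=P(s)f^{s+1}$. For $\operatorname{Re}s\gg0$, Stokes's formula gives $b_f(s)J(s)=\int f^{s+1}P(s)^*(e^{-y})\,dV$. The right-hand side is holomorphic for $\operatorname{Re}s>-1$. Hence $b_f(-\alpha)=0$.

Next let $g\in\fm^{d+1}$ have degree at most $M$ and be close to $y^{d+1}$. The function $v=g(y\theta)/y^d$ is then close to $y$ on any fixed polydisc. So on a polydisc containing all the points $(\theta,v)$ used below, we can solve $y=v\kappa(\theta,v)$, with $\kappa$ holomorphic and close to $1$. Let $C$ be the compact chain in $\C^n$ given by
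$$\theta\in\Sigma,\qquad v=\tau f(\theta),\qquad 0\leq\tau\leq1.$$
On it $F=\kappa^d\tau^d(1-\tau)f(\theta)^{d+1}$. So the boundary of $C$ lies in $\{F=0\}$, and $\log F$ is defined on the interior, with bounded imaginary part. We have
$$J(s):=\int_CF^sdV=\pm\int_\Sigma\int_0^1\tau^{ds+n-1}(1-\tau)^s\,\kappa^{ds+n-1}\,\frac{\partial y}{\partial v}\,f(\theta)^{s+ds+n}\,d\tau\,d\theta,$$
which is holomorphic for $\operatorname{Re}s>-\alpha$. At $\tau=0$ we have $\partial y/\partial v=\kappa$. Therefore $(ds+n)J(s)$ tends to $\pm A$ as $s$ decreases to $-\alpha$. If $b_F(s)F^s=P(s)F^{s+1}$ is the global functional equation, then $b_F(s)J(s)=\int_CF^{s+1}P(s)^*(1)\,dV$, as above. This is holomorphic for $\operatorname{Re}s>-1$, so $b_F(-\alpha)=0$.

The polynomials of bounded degree have finitely many Bernstein--Sato polynomials, each attained on a constructible set \cite{Le}. We have shown that $b_F(-\alpha)=0$ on a nonempty Euclidean open set of polynomials $g$, so this holds for general $g$. For general $g$, the hypersurface $\{F=0\}$ is smooth away from $o$, by Bertini's theorem. Then $b_F$ is the local polynomial at $o$.
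\end{proof}

\begin{rmk}
The assertion on $b_f$ is also a case of the $n/d$-theorem of \cite{DY} and \cite{Wu}. See \cite{Ba} for the roots of free arrangements. The point of the proof above is that it survives the perturbation by $g$.
\end{rmk}

\section{Some corollaries}\label{section: cor}

Let us first list the dense flats. If a flat lies in exactly one of the hyperplanes involving $z_j$, this hyperplane splits off as a factor. If it lies in two of them, it lies in $\{z_j=\lambda_j=0\}$. So the dense flats are the hyperplanes, together with the subspaces
\begin{enumerate}
\item[(a)] $\{\ell_i=0,\ z_j=0\text{ for }j\in S\}$, where $\lambda_j=\ell_i$ for all $j\in S$;
\item[(b)] $\{x=y=0,\ z_j=0\text{ for }j\in S\}$, where $S$ is arbitrary.
\end{enumerate}
Condition (H2) says that $q$ does not divide $d_W$ for any of them other than $W_0$ and $\{o\}$. When $r=2$, condition (B) is empty.

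\begin{cor}\label{cor: examples}
Let $(f,\alpha)$ be one of the pairs
$$\Bigl(xy^2(y-x)^4(z^2-x^2),\ \tfrac13\Bigr),\qquad \Bigl(xy(y-x)(z_1^3-x^3)(z_2^{10}-y^{10}),\ \tfrac14\Bigr).$$
Let $F$ be either $f$, or the isolated singularity obtained by adding to $f$ general terms of degrees $d+1,\dots,M$, for any $M>d$. Then $-\alpha$ is a root of the Bernstein--Sato polynomial of $F$ at $o$, and $\cD_oF^{-\alpha}=\cD_oF^{1-\alpha}$.
\end{cor}

\begin{proof}
Take $\ell_1=y$ and $\ell_2=y-x$. In the first case $(a_0,a_1,a_2)=(1,\frac13,-\frac13)$, and the nonzero dense flats other than $W_0$ have $d_W\in\{1,2,4,7\}$. In the second case $(a_0,a_1,a_2)=(1,-\frac34,\frac34)$, and these flats have $d_W\in\{1,3,6,11,13\}$. So Theorems \ref{thm: length} and \ref{thm: root} apply.
\end{proof}

For $r\geq3$, the length varies with $t=(t_1,\dots,t_r)$.

\begin{cor}\label{cor: arrangements}
Let $e_1,\dots,e_r$ be nonzero integers with sum zero, and put $n=2r+1$. There is a family $f_t$ of reduced, essential, indecomposable, supersolvable arrangements in $\C^n$, of some degree $d$ and with constant intersection lattice, such that for all distinct $t_1,\dots,t_r$:
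\begin{enumerate}
\item $-n/d$ is a root of $b_{f_t}$;
\item $\cD_of_t^{-n/d}$ has length one if $\sum_ie_it_i^k=0$ for $1\leq k\leq r-2$, and length two otherwise;
\item when the length is one, the volume form $dV/df_t$ of the Milnor fibre $f_t^{-1}(1)$ is exact.
\end{enumerate}
\end{cor}

\begin{proof}
Multiplying the $e_i$ by $r+2$, we may assume that they are divisible by $r+2$. For $m$ large, put $q=(r-1)m+1$ and
$$f_t=x\ \prod_{i=1}^r\ell_i\,\bigl(z_i^{2q-1-e_i}-\ell_i^{2q-1-e_i}\bigr)\ \prod_{j=r+1}^{2r-1}(z_j^m-x^m).$$
This arrangement is a parallel connection of pencils, so it is indecomposable and its lattice does not depend on $t$. Forgetting the $z_j$ one at a time shows that it is of fibre type, hence supersolvable and free \cite{OT}. We have $a_0=r-1$ and $a_i=e_i/q$ for $i\geq1$, which gives (H1).

Let us check (H2). The hyperplanes and the flats of type (a) other than $W_0$ have $d_W=2q-e_i$ or $d_W=1+km$ with $0\leq k<r-1$. These numbers are not divisible by $q$. For a nonzero flat $W$ of type (b), let $U$ be the set of indices $i\leq r$ outside $S$, and let $k$ be the number of indices $j>r$ outside $S$. Then $(U,k)\neq(\emptyset,0)$. Since $q$ divides $d$,
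$$d_W\equiv\nu-km\pmod q,\qquad\text{where }\ \nu=\sum_{i\in U}(e_i+1).$$
The integer $\nu$ is bounded independently of $m$, and $\nu\equiv|U|\pmod{r+2}$. If $0<k<r-1$, then $-q<\nu-km<0$. If $k=0$, then $U\neq\emptyset$ and $0<|\nu|<q$. If $k=r-1$, then $d_W\equiv\nu+1$ and $0<|\nu+1|<q$. So (H2) holds, and Theorems \ref{thm: root} and \ref{thm: length} give (1) and (2).

For (3), pull $f_t^{-\alpha}dV$ back to $\C^*\times f_t^{-1}(1)$ by $(u,P)\mapsto uP$. We obtain a nonzero constant multiple of $\frac{du}u\wedge\frac{dV}{df_t}$. This form is exact by \eqref{eq: divergence}, and the K\"unneth formula concludes the proof.
\end{proof}

The equations in (2) have a classical meaning. Put $\beta(X)=\prod_i(X-t_i)^{e_i}$. Then $\beta(\infty)=1$ and $\beta'/\beta=\sum_{k\geq1}(\sum_ie_it_i^k)X^{-k-1}$. The equations say that $\beta'/\beta$ is a constant multiple of $1/\prod_i(X-t_i)$. Equivalently, $\beta$ ramifies only at its zeros, its poles and $\infty$. In particular it is a Belyi function: it is unramified outside the fibres over $0$, $1$ and $\infty$.

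\begin{cor}\label{cor: Belyi}
In each family of Corollary \ref{cor: arrangements}, the parameters $t$ for which $\cD_of_t^{-n/d}$ is simple form finitely many orbits under the affine group of $\C$. For every algebraic number $\vartheta\neq0,1$, there is a family in which one of these parameters begins with $(0,1,\vartheta)$. In particular, the length of $\cD_of^{-n/d}$ is not determined by the intersection lattice, even for reduced free arrangements.
\end{cor}

\begin{proof}
There are finitely many Belyi functions of a given degree up to isomorphism, and finitely many choices of a point in the fibre over $1$. This gives the first assertion.

Belyi's construction \cite{Be} provides a nonconstant polynomial $P$ which maps $0$, $1$, $\vartheta$ and all its critical points into $\{0,1\}$. Take $\beta=P/(P-1)$. Then $\beta'/\beta=-P'/(P(P-1))$ has no zero in $\C$. So the zeros and poles $t_i$ of $\beta$, with their orders $e_i$, satisfy the equations. Here $r\geq3$, so a general $t$ does not satisfy them.
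\end{proof}

We end with integral powers, in the setting of \cite{Bi}. Let $\Phi$ have an isolated singularity in at least three variables, let $Z=\{\Phi=0\}$, and let $H'$ be the top de Rham cohomology of $\cO(\star Z)_o$. Let $\cL_o$ be the preimage in $\cO(\star Z)_o$ of the intersection cohomology module of $Z$. It has length two. By \cite[Theorem 2.2.3, Corollaries 2.2.6 and 3.0.1]{Bi}:
\begin{itemize}
\item $\cL_o$ consists of the germs whose products with all holomorphic top forms are exact;
\item $\cD_o\frac1\Phi/\cL_o$ has length $\dim P_0H'$, where $P_0H'$ is the space of classes of top forms with a simple pole;
\item $\cD_oF_0\cO(\star Z)_o/\cL_o$ has length $\dim F_0H'$, where $F_\bullet$ is the Hodge filtration.
\end{itemize}
The conjecture of \cite{BS}, disproved in \cite{MO}, predicts that $\cD_o\frac1\Phi$ has length $2+\dim F_0H'$.

\begin{cor}\label{cor: one}
Under the hypotheses \ref{setup}, let $g$ be transversal and put $\Phi=f-g+v_1^q+\dots+v_{q-1}^q$, where the $v_j$ are new variables. Then $F_0H'=0$. The module $\cD_o\frac1\Phi$ has length two if {\rm(B)} holds, and length three otherwise. So $\Phi$ satisfies the conjecture of \cite{BS} if and only if {\rm(B)} holds. In both cases, $-1$ is a multiple root of $b_{\Phi,o}$ when $g$ is general.
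\end{cor}

\begin{proof}
Let $h$ have an isolated singularity in at least three variables and let $\omega$ be a holomorphic top form. Let $s_\rho(\omega)$ be the component of exponent $\rho$ of its class in the Gauss--Manin system, normalized so that only positive exponents occur. Let $N$ be the logarithm of the unipotent part of the monodromy. We use three standard facts, for $0<\rho\leq1$.
\begin{enumerate}
\item[(i)] The top de Rham cohomology of $\cO_o[1/h]h^{-\rho}$ is the cokernel of $N$ in exponent $\rho$. The form $h^{-\rho}\omega$ is exact if and only if $s_\rho(\omega)\in\operatorname{Im}N$. See \cite{Sa2}, and \cite[Remark 2.2.5]{Bi} for $\rho=1$.
\item[(ii)] The number $-\rho$ is a root of $b_{h,o}(s)/(s+1)$ if and only if some $s_\rho(\omega)$ is nonzero \cite{Ma}.
\item[(iii)] The Brieskorn lattice of a sum of functions in separate variables is the tensor product of their Brieskorn lattices. Exponents add, and $N=N\otimes1+1\otimes N$ \cite[\S8]{SS}.
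\end{enumerate}

For $v_1^q+\dots+v_{q-1}^q$ we have $N=0$. The volume form $dv$ has exponent $1-\alpha$, and the other monomial forms have exponent at least $1$. So by (iii), for every holomorphic germ $\phi$,
$$s_1(\phi\,dV\wedge dv)=s_\alpha(\phi|_{v=0}\,dV)\otimes s_{1-\alpha}(dv),\qquad s_{1-\alpha}(dv)\neq0.$$
The assertion on $b_{\Phi,o}$ now follows from (ii) and Theorem \ref{thm: root}. By (i), the form $\phi\,dV\wedge dv/\Phi$ is exact if and only if $\phi|_{v=0}F^{-\alpha}dV$ is exact.

Sections of $\cL_{F,o}$ give exact forms. Indeed, such a form is cohomologous to $F^{-\alpha}\cdot F\omega$ with $\omega$ holomorphic, and $s_\alpha(F\omega)=0$. So by the proof of Theorem \ref{thm: length}, the form $\phi\,dV\wedge dv/\Phi$ is exact whenever $\phi(o)=0$, and it is exact for $\phi=1$ if and only if (B) holds. Thus $\dim P_0H'$ is $0$ if (B) holds and $1$ otherwise. Moreover $\phi/\Phi\in\cL_o$ whenever $\phi(o)=0$.

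It remains to see that $F_0H'=0$. The module $F_0\cO(\star Z)$ is $1/\Phi$ times the multiplier ideal of $(1-\epsilon)Z$ \cite[Proposition 10.1]{MP}. It therefore suffices to show that the log canonical threshold of $\Phi$ at $o$ is less than one. Choose $i\geq1$ with $a_i<0$. In linear coordinates adapted to $W_i$, give weight $d_i+1$ to the equations of $W_i$, weight $d_i$ to the other coordinates of $\C^n$, and weight $\alpha d_i(d+1)$ to each $v_j$. Then $\Phi$ has weighted order at least $d_i(d+1)$. The sum of the weights is
$$nd_i+\codim W_i+(1-\alpha)d_i(d+1)=d_i(d+1)+a_i,$$
which is smaller.
\end{proof}

\begin{rmk}
When {\rm(B)} holds and $g$ is general, $1/\Phi$ lies in $\cL_o$ although $-1$ is not a simple root of $b_{\Phi,o}$. Torrelli had asked whether this could happen, and a first example was given in \cite{LY}, starting from Saito's.
\end{rmk}

\end{document}
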